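\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Quadratic reciprocity and \\ rational points on a curve of genus $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming a conjecture of Flynn, Poonen, and Schaefer, Fu and Stoll counted, for each $z\in\Q$, the parameters $t\in\Q$ for which $z$ is preperiodic under $z^2+t$. Their main step is the determination of the rational points on a curve of genus~$4$. It uses Chabauty's method, together with either the BSD rank conjecture or a $2$-descent involving a number field of degree~$24$. We give an unconditional proof of this step that can be checked by hand and does not use the Jacobian. It works on an elliptic quotient of rank~$1$, where quadratic reciprocity deals with the even multiples of a generator and a congruence modulo~$5$ deals with the odd ones.
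\end{abstract}

\subjclass{11G30, 11G05, 14G05, 37P05}
\keywords{Preperiodic points, Rational points, Quadratic reciprocity}

\maketitle

\section{Introduction}

A point is \emph{preperiodic} for a map if it has finite orbit under iteration. Morton and Silverman \cite{MS} conjectured that an endomorphism of $\PP^n$ of degree $d\ge2$ over a number field~$K$ has a number of $K$-rational preperiodic points that is bounded in terms of $n$, $d$ and $[K:\Q]$. For the polynomials $f_t(z)=z^2+t$ over~$\Q$, Poonen \cite{Poonen} deduced such a bound from the following conjecture of Flynn, Poonen, and Schaefer \cite{FPS}.

\begin{conjecture}\label{conj:FPS}
For $t\in\Q$, every rational periodic point of $f_t$ has period at most~$3$.
\end{conjecture}

Fu and Stoll \cite{FS} fixed the point $z\in\Q$ and let the parameter vary. Writing $S_z$ for the set of $t\in\Q$ such that $z$ is preperiodic for~$f_t$, they proved the following.

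\begin{theorem}\label{T:SZ}
Assume Conjecture~\ref{conj:FPS}. Then $\#S_z=3$ for $z\in\{0,\pm\frac12\}$, and $\#S_z=7$ for $z\in\{\pm\frac5{12},\pm\frac34,\pm\frac54\}$. For all other $z\in\Q$,
\begin{enumerate}[\upshape(1)]
\item $\#S_z=5$ if $z=\pm\frac{a^3-a-1}{2a(a+1)}$ with $a\in\Q\setminus\{-1,0\}$;
\item $\#S_z=6$ if $z=\frac{2a}{a^2-1}$ or $z=\frac{a^2+1}{a^2-1}$ with $a\in\Q\setminus\{0,\pm1\}$;
\item $\#S_z=4$ in the remaining cases.
\end{enumerate}
\end{theorem}

The difficult part concerns the curve $C\subset\PP^1\times\PP^1$ of genus~$4$ with affine equation
\begin{equation}\label{E:curve}
x^3y^2+x^2y^3-x^3y-xy^3-x^2y-xy^2+x^2+2xy+y^2-x-y=0\,.
\end{equation}

\begin{theorem}\label{T:main}
$C(\Q)=\{0,1,\infty\}\times\{0,1,\infty\}$.
\end{theorem}

In \cite{FS} this is obtained by Chabauty's method from the fact that the Jacobian of~$C$ has rank~$1$, and the rank is computed in two ways. The first assumes the BSD rank conjecture and standard conjectures on $L$-series. The second is a $2$-descent by computer, which needs the $120$ odd theta characteristics of~$C$ and the class and unit groups of fields of degrees $12$ and~$24$. We are not aware of any other proof.

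Our purpose is to prove Theorem~\ref{T:main} by hand, without the Jacobian. As noted in \cite{FS}, the quotient of~$C$ by $x\leftrightarrow y$ is an elliptic curve~$E$ with $E(\Q)\cong\Z$. Let $P$ be a generator. We show that a tenth rational point on~$C$ would give an integer~$n$ such that the abscissae of $nP$ and $(n+2)P$ are, up to sign, squares if $n$ is even and twice squares if $n$ is odd. We exclude the first case with a single Hilbert symbol, and the second by halving a point and reducing modulo~$5$. The only number field that appears is a cubic field of discriminant $-116$, and it serves only to reprove the well-known structure of~$E(\Q)$. The argument does not determine the rank of the Jacobian.

Several of the ideas have earlier sources. The abscissa on~$E$ pulls back to the quotient of $2xy-x-y$ by $xy-1$, and these forms give two of the rational theta characteristics found in~\cite{FS}. So Lemma~\ref{L:descent} below is an explicit case of the Chevalley--Weil theorem. The even case adapts to~$E$ Cohn's method for square Fibonacci numbers \cite{Cohn}, in which the modulus is chosen according to the power of~$2$ dividing the difference between the unknown index and a known one. For Lucas sequences, Lu \cite{Lu} has recently combined that method with Hilbert reciprocity. Quaternion algebras evaluated at the multiples of a point on an elliptic curve are studied, for another purpose, in \cite{BLRN}. The odd case uses the fact that a perfect power denominator remains one, up to a power of~$2$, when the point is halved; this device appears in the work of Reynolds~\cite{Reynolds}.

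The paper is organized as follows. Section~\ref{S:SZ} recalls how Theorem~\ref{T:SZ} follows from Theorem~\ref{T:main}. This reduction is due to Fu and Stoll, and like them we quote Poonen's classification and the tabulated rational points of some curves of genus $1$ and~$2$. The proof of Theorem~\ref{T:main} is independent of that section and uses only textbook results. Section~\ref{S:prop} passes from $C$ to~$E$, Sections \ref{S:even} and~\ref{S:odd} treat the even and the odd multiples of~$P$, and Section~\ref{S:main} concludes.

\section{Proof of Theorem \ref{T:SZ}}\label{S:SZ}

A pair $(z,t)\in\Q^2$ has \emph{type $m_n$} if the orbit of~$z$ under~$f_t$ reaches a cycle of length~$m$ after exactly $n$ steps. Put $\gamma(a)=(a^3-a-1)/(2a(a+1))$ for $a\in\Q\setminus\{-1,0\}$. We quote the following from \cite[Thms.~1, 3]{Poonen}.
\begin{itemize}
\item The pairs of type $3_0$ are the pairs $(\gamma(a),h(a))$, for a certain rational function~$h$.
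\item The pair $(z,t)$ has type $3_1$ exactly when $(-z,t)$ has type~$3_0$.
\item The pairs of type $3_2$ are $(\pm\frac34,-\frac{29}{16})$, and no pair has type $m_n$ with $m\le3$ and $n\ge3$.
\end{itemize}
We also quote the rational points on the curves 14.a5, 953.a.953.1 and 713.a.713.1 of \cite{LMFDB}. In the models given in \cite[\S2]{FS}, these lists say respectively that
\begin{enumerate}[\upshape(i)]
\item $\gamma$ is injective;
\item $\gamma(a)^2+1$ is a square only for $a=2$, where $\gamma(a)=\frac5{12}$;
\item $\gamma(a)^2-1$ is a nonzero square only for $a=-\frac12$, where $\gamma(a)=\frac54$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:SZ}, given Theorem~\ref{T:main}]
Fix $z$. By Conjecture~\ref{conj:FPS} and the results above, only types $m_n$ with $m\le3$ and $n\le2$ occur. The types $1_0$, $1_1$, $2_0$, $2_1$ contribute the parameters $-z^2\pm z$ and $-z^2\pm z-1$. These are two values for $z=0$, three for $z=\pm\frac12$, and four otherwise.

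Put $r=z^2+t$. Type $1_2$ means that $r\ne0$ and $(r+1)^2=z^2+1$, and type $2_2$ means that $r\neq0$ and $r^2=z^2-1$. They do not both occur for the same~$z$, since $z^4-1$ is never a nonzero square (Fermat). So these types contribute one parameter if $z=0$, two if $z$ has one of the forms in~(2), and none otherwise.

The equation $\gamma(-x)=-\gamma(-y)$ becomes \eqref{E:curve} after clearing denominators, so it has no solution by Theorem~\ref{T:main}. Together with~(i), this shows that the types $3_0$ and $3_1$ contribute exactly one parameter if $z=\pm\gamma(a)$ for some~$a$, and none otherwise. By (ii) and~(iii), such a~$z$ has one of the forms in~(2) exactly when it is $\pm\frac5{12}$ or~$\pm\frac54$. For $a=c/d$ in lowest terms, $\gamma(a)$ has denominator $|2cd(c+d)|\ge4$, with equality only for the values $-\frac14$, $-\frac74$, $\frac54$. Hence $\gamma(a)\notin\{0,\pm\frac12,\pm\frac34\}$.

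Finally, type $3_2$ contributes one parameter for $z=\pm\frac34$, which has the first form in~(2). Adding the contributions gives the theorem.
\end{proof}

\section{Properties of the curve $C$ and its quotient $E$}\label{S:prop}

We write $\square$ for the set of nonzero rational squares and $v_p$ for the $p$-adic valuation. Let
\[
E\colon Y^2=g(X)=4X^3-3X^2-4X+4\,,\qquad P=(0,2)\,.
\]
For a point $Q=(X,Y)$, the group law gives $2Q=\bigl(N(X)/Y^2,\ \varphi(X)/Y^3\bigr)$, where
\begin{align*}
N(X)&=X^4+2X^2-8X+4=\tfrac1{16}g'(X)^2-(2X-\tfrac34)g(X)\,,\\
\varphi(X)&=2X^6-3X^5-10X^4+40X^3-40X^2+20X-8\,.
\end{align*}
It also gives
\begin{gather}
2P=(1,-1),\quad 3P=(2,4),\quad 4P=(-1,-1),\quad X(6P)=\tfrac34,\quad X(12P)=-\tfrac{143}{256}\,,\label{E:mult}\\
X(Q+P)=\frac{2-X-Y}{X^2}\,,\qquad X(Q+2P)=\frac{2X^2-3X+2+Y}{2(X-1)^2}\,.\label{E:add}
\end{gather}

Reduction modulo a prime always refers to the model $\eta^2+X\eta=X^3-X^2-X+1$, where $Y=2\eta+X$. Its discriminant is $-116=-2^2\cdot29$. Since $\#E(\F_3)=7$ and $\#E(\F_5)=9$, the group $E(\Q)$ is torsion-free. We use two standard facts; see \cite[IV.2, VII.2]{Silverman}.
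\begin{enumerate}[\upshape(A)]
\item The points with nonsingular reduction modulo~$p$ form a subgroup, on which reduction is a homomorphism.
\item For $O\ne Q\in E(\Q)$, the denominators of $X(Q)$ and $\eta(Q)$ are $B(Q)^2$ and $B(Q)^3$ for a positive integer~$B(Q)$. If $p\mid B(Q)$ and $k\neq0$, then $v_p(B(kQ))\ge v_p(B(Q))$, with equality when $p\nmid k$.
\end{enumerate}
For odd~$p$, including $p=29$, the subgroup in~(A) is all of~$E(\Q)$. Indeed, a point with singular reduction would have $p\mid g'(X)$ and $p^2\mid Y^2=g(X)$, and then $p^2$ would divide the discriminant.

\begin{lemma}\label{L:double}
Let $Q=(X,Y)\in E(\Q)$.
\begin{enumerate}[\upshape(1)]
\item For odd $p$, we have $v_p(Y)=v_p(B(2Q))$ if $p\nmid B(Q)$, and $v_p(Y)=-3v_p(B(2Q))$ otherwise.
\item The point $Q$ is singular modulo~$2$ if and only if $v_2(X)>0$. In this case, $N(X)/4\equiv1$ or $3\pmod 8$.
\end{enumerate}
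\end{lemma}

\begin{proof}
(1) The case $p\mid B(Q)$ follows from~(B), so let $X$ be $p$-integral. If $Y$ is a unit, then $X(2Q)=N(X)/Y^2$ is $p$-integral. If not, then $g'(X)$ is a unit by nonsingularity, and hence so is~$N(X)$.

(2) The singular point modulo~$2$ is $(X,\eta)=(0,1)$, which is the only point with $X=0$. For the last claim, note that $N(2a)/4=4(a^4-a)+2a^2+1$.
\end{proof}

The next lemma can be read off from the entry 58.a1 of \cite{LMFDB}. We include a proof so that Theorem~\ref{T:main} does not depend on any table.

\begin{lemma}\label{L:MW}
The group $E(\Q)$ is generated by~$P$. For $n\ne0$, we have $v_2(X(nP))>0$ if and only if $n$ is odd.
\end{lemma}

\begin{proof}
Let $K=\Q(\theta)$ with $\theta^3=\theta^2+2$. This field has discriminant~$-116$, so its Minkowski bound is less than~$4$. The prime~$3$ is inert, and $(2)=\fp^2\fq$, where $\fp=(\theta)$ and $\fq=(\theta-1)$ have norm~$2$. Thus $K$ has class number~$1$. The element $e=2/(1-\theta^2)$ is a root of~$g$. It has norm $-1$ and $v_\fp(e)=2$, so $v_\fq(e)=-2$.

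The map $(X,Y)\mapsto X-e$ induces an injective homomorphism $E(\Q)/2E(\Q)\to K^\times/K^{\times2}$ \cite[\S15]{Cassels}, and $X-e$ has norm $(Y/2)^2$. We claim that all valuations of $X-e$ are even. Let $\fl$ be a prime not above~$2$. If $v_\fl(X-e)<0$, then it equals $v_\fl(X)$, which is even. If $v_\fl(X-e)>0$, then $g(X)/(X-e)\equiv g'(X)\not\equiv0\pmod{\fl}$ by nonsingularity, so $v_\fl(X-e)=2v_\fl(Y)$. Above~$2$, we have $v_\fq(X-e)=-2$ if $v_2(X)\ge0$, and $v_\fp(X-e)=2v_2(X)$ otherwise. In either case the other valuation is also even, because the norm is a square.

So $X-e$ is a square times a unit of norm~$1$. These units form a cyclic group, whence $\#E(\Q)/2E(\Q)\le2$, and $E(\Q)\cong\Z$ by Mordell's theorem.

Let $G=(X,Y)$ be a generator. Since $B(P)=B(2P)=1$, fact~(B) gives $B(G)=B(2G)=1$. Since $P$ is singular modulo~$2$, so is~$G$; thus $X$ and $Y$ are even. By Lemma~\ref{L:double}, $Y$ has no odd prime factor and $v_2(N(X))=2$. As $Y^2$ divides $N(X)$, we get $g(X)=Y^2=4$. Hence $X=0$ and $G=\pm P$. The last assertion follows from (A) and Lemma~\ref{L:double}(2), because $2P$ is nonsingular modulo~$2$ and $P$ is not.
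\end{proof}

We now relate $C$ to~$E$.

\begin{lemma}\label{L:descent}
Suppose that $C$ has a rational point not listed in Theorem~\ref{T:main}. Then there is an integer $n\ne0,-2$ such that $u=X(nP)$ and $w=X((n+2)P)$ are both different from~$1$, and
\[
u,w\in\pm\square\quad\text{if $n$ is even,}\qquad u,w\in\pm2\square\quad\text{if $n$ is odd.}
\]
\end{lemma}

\begin{proof}
Over each of $x=0,1,\infty$, the fiber of~$C$ consists of $y=0,1,\infty$. By symmetry, the given point therefore has $x,y\in\Q\setminus\{0,1\}$. Put
\[
s=x+y\,,\qquad q=xy\,,\qquad u=s^2-sq-2q\,.
\]
Equation~\eqref{E:curve} reads $s=(2-u)q+u$. Substituting this into the definition of~$u$ gives
\begin{equation}\label{E:uq}
(u-1)(u-2)\,q(q-1)=u^2q-u(u-1)\,.
\end{equation}
If $u=1$, then $q=0$, which is excluded. If $u=0$, then $q=1$ and $s=2$, so $x=y=1$, which is also excluded. We may thus define $w=u/((u-1)q)\ne0$, and \eqref{E:uq} becomes
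\begin{equation}\label{E:uw}
(u-1)^2w^2-(2u^2-3u+2)\,w+u(u-2)=0\,.
\end{equation}
This equation is symmetric in $u$ and~$w$, and its discriminant with respect to~$w$ is~$g(u)$. Hence
\[
R=\bigl(u,\ 2(u-1)^2w-(2u^2-3u+2)\bigr)
\]
lies on~$E$, and $X(R+2P)=w$ by~\eqref{E:add}. By Lemma~\ref{L:MW}, $R=nP$ for some $n\ne0,-2$.

Next, \eqref{E:uq} gives $(x-y)^2=s^2-4q=u+(2-u)q(q-1)=2u-u^2q/(u-1)$. Multiplying by $(u-1)^2w^2$, we find that
\[
D=uw\,\bigl(2w(u-1)^2-u^2\bigr)
\]
is the square of a rational number. If $w=1$, then $u=-1$ by~\eqref{E:uw}, and $D=-7$. So $w\ne1$.

Fix a prime~$p$, and write $v=v_p$ and $c=v(2)\in\{0,1\}$. We claim that each of $v(u)$ and $v(w)$, if positive, is congruent to~$c$ modulo~$2$. Only values greater than~$c$ need to be considered.
\begin{itemize}
\item Let $v(u)>c$. The three coefficients in~\eqref{E:uw} have valuations $0$, $c$ and $v(u)+c$, so the Newton polygon gives $v(w)\in\{c,v(u)\}$. Then $v(2w(u-1)^2)=c+v(w)<v(u^2)$. Hence $v(D)=v(u)+2v(w)+c$, and this is even.
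\item Let $v(w)>c$. By the symmetry of~\eqref{E:uw}, $v(u)\in\{c,v(w)\}$. If $v(u)=v(w)$, the previous case applies. If $v(u)=c$, then $v(u^2)<v(2w(u-1)^2)$. Hence $v(D)=v(w)+3c$, and this is even.
\end{itemize}
This proves the claim. Negative valuations of $u$ and~$w$ are even by~(B). So $u$ and $w$ have even valuation at all odd primes, and their $2$-adic valuations are odd exactly when they are positive. By Lemma~\ref{L:MW}, this happens exactly when $n$ is odd.
\end{proof}

\section{The even multiples of $P$}\label{S:even}

We first use reciprocity to produce a suitable prime.

\begin{lemma}\label{L:prime}
Let $k\ge2$ and $\xi=X(2^kP)$. There is an odd prime~$p$ such that $\xi$ is $p$-integral, $\varphi(\xi)\equiv0\pmod p$, and $(\xi-1)(\xi-2)$ is a quadratic nonresidue modulo~$p$.
\end{lemma}

\begin{proof}
Put $a=(\xi-1)(\xi-2)$ and $b=\varphi(\xi)$. We compute the Hilbert symbols of $a$ and~$b$, using \cite[Ch.~III, Thm.~1]{Serre}.

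Since $X(4P)=-1$, $N(-1)=15$ and $g(-1)=1$, induction on~$k$ shows that $\xi\equiv-1\pmod{8\Z_2}$. Therefore $a\equiv6$ and $b\equiv\varphi(-1)=-113\equiv-1\pmod{8\Z_2}$, which gives $(a,b)_2=-1$.

If $a<0$, then $1<\xi<2$, and so $b>0$, because
\[
\varphi(1+Z)=2Z^6+9Z^5+5Z^4+10Z^3+20Z^2+17Z+1\,.
\]
Thus $(a,b)_\infty=1$.

The product of the symbols over all places is~$1$ \cite[Ch.~III, Thm.~3]{Serre}, so $(a,b)_p=-1$ for some odd prime~$p$. In particular, neither $a$ nor~$b$ is a square in~$\Q_p$. If $v_p(\xi)<0$, then $a$ would be a square. If $\xi\equiv1$ or $2\pmod p$, then $b$ would be a square, as $\varphi(1)=1$ and $\varphi(2)=64$. So $\xi$ is $p$-integral, and $a$ is a unit and a nonresidue. The symbol of two units at an odd prime is~$1$, so $b\equiv0\pmod p$.
\end{proof}

\begin{proposition}\label{P:even}
If $m\equiv2\pmod4$ and $X(mP)\in\pm\square$, then $m=\pm2$.
\end{proposition}

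\begin{proof}
By Lemma~\ref{L:double}(2), applied to the odd multiple $(m/2)P$, the number $X(mP)$ is a square times a $2$-adic unit congruent to $1$ or~$3$ modulo~$8$. So it is not in~$-\square$.

Replacing $m$ by $-m$ if necessary, we assume that $m\equiv2\pmod8$. Suppose that $m\ne2$, and write $m=2+2^{k+1}j$ with $k\ge2$ and $j$ odd. Let $Q=2^kP$, and take $\xi$ and~$p$ as in Lemma~\ref{L:prime}. It suffices to show that $X(mP)$ is a nonresidue modulo~$p$. From now on we work in the group of nonsingular points over~$\F_p$.

We have $Y(Q)\ne0$. Otherwise $g(\xi)=0$, and the identity $2\varphi=N'g-Ng'$ would give $0=-32\varphi(\xi)=g'(\xi)^3$, contrary to nonsingularity. The duplication formula now shows that $T=2Q$ has the form $(e,0)$. So $T$ has order~$2$, and
\[
mP=2P+T\,,\qquad Q+T=-Q\,.
\]
Here $e\notin\{0,1,-2\}$, since $g$ takes the values $4$, $1$, $-32$ at these points. Put $\alpha=-(e+2)/e\ne0$. The equation $g(e)=0$ can be written as
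\[
\tfrac14g'(e)=e^2+\alpha+2=(1-e)(\alpha-e)\,.
\]
Intersecting the curve with a line through~$T$ shows that $(X(R)-e)(X(R+T)-e)=\frac14g'(e)$ for all $R\ne O,T$. Taking $R=2P$ and $R=Q$, we obtain
\[
X(mP)=\alpha\qquad\text{and}\qquad \xi^2-2e\xi-\alpha-2=0\,.
\]
With $\beta=(4e^2+e-6)/(2e)$, we have the following identity of rational functions in $\xi$ and~$e$, as one sees by comparing the coefficients of the powers of~$\xi$:
\[
\alpha(\xi-1)(\xi-2)-(\xi-\beta)^2=(\alpha-1)(\xi^2-2e\xi-\alpha-2)-\frac{(4e+5)\,g(e)}{4e^2}\,.
\]
The right hand side vanishes, so $\alpha(\xi-1)(\xi-2)$ is a nonzero square in~$\F_p$. By the choice of~$p$, it follows that $\alpha=X(mP)$ is a nonresidue.
\end{proof}

\begin{remark*}
For $k=2$ we have $\xi=-1$, $p=113$, $e=15$ and $\alpha=29$. Accordingly, $X(-6P)=\frac34$ and $X(10P)=\frac{65}{49}$ are both congruent to the nonresidue~$29$ modulo~$113$.
\end{remark*}

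\section{The odd multiples of $P$}\label{S:odd}

By \eqref{E:mult}, the nine points of $E(\F_5)$ are the reductions of $O$, $\pm P$, $\pm2P$, $\pm3P$, $\pm4P$. In particular, $P$ has order~$9$ modulo~$5$.

\begin{proposition}\label{P:odd}
If $m\equiv\pm1\pmod{18}$, then $X(mP)\notin\pm2\square$.
\end{proposition}

\begin{proof}
Suppose that $X(mP)\in\pm2\square$. We may assume that $m\equiv1\pmod{18}$, and $m\ne1$ because $X(P)=0$. Let $S=(m-1)P$. By~\eqref{E:add},
\[
\frac{X(mP)}2=\frac{1-X(S)-\eta(S)}{X(S)^2}\,.
\]
At a prime $p\mid B(S)$, the right hand side has valuation $v_p(B(S))$. Hence $B(S)$ is a square.

Write $m-1=2^rk$, where $k$ is an odd multiple of~$9$, and put $Q=kP$. The points $2Q$ and $4Q$ are odd multiples of $6P$ and~$12P$, so (B) and \eqref{E:mult} give
\[
v_2(B(2Q))=1\qquad\text{and}\qquad v_2(B(4Q))=4\,.
\]
In particular $S\ne2Q$, so $r\ge2$.

We claim that $Y(Q)$ and $Y(2Q)$ lie in $\pm\square$. Let $p$ be odd. By~(B), each of $v_p(B(2Q))$ and $v_p(B(4Q))$ is either $0$ or $v_p(B(S))$, and so is even. By Lemma~\ref{L:double}(1), $v_p(Y(Q))$ and $v_p(Y(2Q))$ are even. For $p=2$, we have $v_2(N(X(Q)))=2$ by Lemmas \ref{L:double}(2) and~\ref{L:MW}, and $v_2(N(X(2Q)))=-8$ because $v_2(X(2Q))=-2$. The formula $Y(R)^2=N(X(R))/X(2R)$ then gives $v_2(Y(Q))=2$ and $v_2(Y(2Q))=0$. This proves the claim.

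It follows that $\varphi(X(Q))=Y(2Q)\,Y(Q)^3\in\pm\square$. On the other hand, $9\mid k$ implies that $v_5(X(Q))<0$, and therefore
\[
\varphi(X(Q))\in2\,X(Q)^6\,(1+5\Z_5)\,.
\]
This is a contradiction, since neither $2$ nor $-2$ is a square modulo~$5$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

The nine listed points lie on~$C$. Suppose that there is another rational point, and take $n$, $u$, $w$ as in Lemma~\ref{L:descent}.

If $n$ is even, then one of $n$ and $n+2$ is congruent to~$2$ modulo~$4$. By Proposition~\ref{P:even}, it equals~$\pm2$. Then $u=1$ or $w=1$, contrary to Lemma~\ref{L:descent}.

If $n$ is odd, then $u,w\in\pm2\square$, so they are not squares in~$\Q_5$. A point of~$E$ with $v_5(X)<0$ has $Y^2\in4X^3(1+5\Z_5)$, so its abscissa is a square in~$\Q_5$. Hence $u$ and $w$ are $5$-integral, and each is congruent to $0$ or~$\pm2$ modulo~$5$. The abscissae of $P$, $2P$, $3P$, $4P$ are $0$, $1$, $2$, $-1$, so each of $n$ and $n+2$ is congruent to $\pm1$ or~$\pm3$ modulo~$9$. They are odd and not both divisible by~$3$, so one of them is congruent to $\pm1$ modulo~$18$. This contradicts Proposition~\ref{P:odd}. \qed

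\end{document}
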